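\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega^{U}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\CY}{\mathcal{CY}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{The Hodge lattice of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n\geq 3$, the lattice spanned by the Hodge diamonds of simply connected
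Calabi--Yau manifolds with holonomy $SU(n)$. Apart from the usual symmetries and the known boundary of
the diamond, the only universal linear relation is that of Libgober and Wood, and the only further
congruence is the one given by Ochanine's theorem on the signature. We deduce the greatest common
divisor of the Euler characteristics in each dimension; an odd value occurs exactly when $8$ divides $n$.
We also compute the Hodge ring of Ricci-flat K\"ahler manifolds. Finally, we find all linear relations
between the Hodge and Chern numbers of Calabi--Yau manifolds, and all congruences, except possibly for
some $2$-primary ones in dimensions $4k\geq 12$.
\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a compact K\"ahler manifold of complex dimension $n$ have the symmetries
\begin{equation}\label{eq:sym}
h^{p,q}=h^{q,p}=h^{n-p,n-q} \ .
\end{equation}
Kotschick and Schreieder~\cite{KS} proved that these account for all linear relations and congruences
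valid on all such manifolds. Their theorem has been extended to polynomial relations by Paulsen and
Schreieder~\cite{PS}, and there are versions in positive characteristic, due to van Dobben de
Bruyn~\cite{vD}, and for compact complex manifolds, due to Stelzig~\cite{Stelzig}.

For Calabi--Yau manifolds the answer has to be different. By a \emph{Calabi--Yau $n$-fold} we mean a
simply connected complex projective manifold of dimension $n\geq 3$ with trivial canonical bundle and
without non-zero holomorphic $p$-forms for $0<p<n$. These are the simply connected compact manifolds with
holonomy $SU(n)$; see~\cite{Beauville}. The boundary of the Hodge diamond is fixed by the definition:
\begin{equation}\label{eq:shape}
h^{n,0}=h^{0,0} \ , \qquad h^{p,0}=0 \quad\textrm{for}\quad 0<p<n \ .
\end{equation}
Less obviously, the interior is constrained as well. In dimensions four and five one has
\begin{gather*}
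h^{2,2}=44+4h^{1,1}-2h^{2,1}+4h^{3,1} \ ,\\
11(h^{1,1}-h^{4,1})=h^{2,2}-h^{3,2}+10(h^{2,1}-h^{3,1}) \ ,
\end{gather*}
respectively; see~\cite{SVW,Gritsenko,HLS}. Both are instances of the identity
\begin{equation}\label{eq:LW}
\sum_{p,q}(-1)^{p+q}\big(3(2p-n)^2-n\big)h^{p,q}=0 \ ,
\end{equation}
which holds because, by a theorem of Libgober and Wood~\cite{LW}, also found by Salamon~\cite{Salamon},
the left-hand side equals $2c_1c_{n-1}$ on any compact K\"ahler manifold. Furthermore, Calabi--Yau
manifolds are spin, and Ochanine~\cite{Ochanine} showed that the signature of a closed spin manifold of
real dimension $8k+4$ is divisible by $16$. Thus
\begin{equation}\label{eq:Och}
\sigma=\sum_{p,q}(-1)^qh^{p,q}\equiv 0 \pmod{16} \qquad\textrm{if}\quad n\equiv 2 \pmod 4 \ .
\end{equation}

This raises the problem of finding \emph{all} linear relations and congruences, and in particular of
deciding how many independent Hodge numbers a Calabi--Yau $n$-fold has. In small dimensions one can
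consult lists of examples, but as far as we know the problem has not been solved for general $n$, even
with rational coefficients. The tools used for arbitrary K\"ahler manifolds, namely products, blowups and
hyperplane sections, all destroy the Calabi--Yau condition, and in each dimension only finitely many
Hodge diamonds of Calabi--Yau manifolds are known.

In this paper we solve the problem in all dimensions. Call a collection of integers $h^{p,q}$,
$0\leq p,q\leq n$, satisfying~\eqref{eq:sym} a formal Hodge diamond, and let the \emph{Hodge lattice}
$\CY_n$ be the group of $\Z$-linear combinations of Hodge diamonds of Calabi--Yau $n$-folds. A universal
linear relation or congruence is a linear form that vanishes, or vanishes modulo some integer, on $\CY_n$.
Constant terms are allowed for, since $h^{0,0}=1$ on a connected manifold.

\begin{thm}\label{t:main}
Let $n\geq 3$. A formal Hodge diamond belongs to $\CY_n$ if and only if it satisfies~\eqref{eq:shape},
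\eqref{eq:LW} and~\eqref{eq:Och}.
\end{thm}

Here are some consequences of the theorem and its proof:
\begin{enumerate}
\item There are $[n^2/4]$ interior Hodge numbers up to symmetry. For $n\geq 4$ the affine space spanned
by the Hodge diamonds of Calabi--Yau $n$-folds has dimension exactly $[n^2/4]-1$.
\item If $n\not\equiv 2\pmod 8$, then every universal congruence follows from the linear relations and the
integrality of Hodge numbers. If $n\equiv 2\pmod 8$, then $\CY_n$ has index two in the lattice defined by
the linear relations.
\item The lattice $\CY_n$ is invariant under the mirror involution $h^{p,q}\mapsto h^{n-p,q}$. No linear
relation or congruence can therefore obstruct the existence of a mirror partner.
\end{enumerate}

Divisibility results for the Euler characteristic of Calabi--Yau manifolds appear for example
in~\cite{SVW} and~\cite{Gritsenko}. Theorem~\ref{t:main} gives the optimal statement.

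\begin{cor}\label{c:euler}
The greatest common divisor of the Euler characteristics of all Calabi--Yau $n$-folds is
$$
\frac{48}{\gcd(n-3,24)}\ \ \textrm{if $n$ is odd,}\qquad
\frac{48}{\gcd(n,24)}\ \ \textrm{if $n\equiv 2\bmod 8$,}\qquad
\frac{24}{\gcd(n,24)}\ \ \textrm{otherwise.}
$$
In particular, a Calabi--Yau $n$-fold of odd Euler characteristic exists if and only if $8$ divides $n$.
\end{cor}

If the holonomy is allowed to be smaller than $SU(n)$, then one can take products, and the Hodge diamonds
span a ring. In Section~\ref{s:Ricci} we compute this ring for the two usual weaker definitions of a
Calabi--Yau manifold.

\begin{thm}\label{t:Ricci}
A formal Hodge diamond of dimension $n$ is a $\Z$-linear combination of Hodge diamonds of compact
K\"ahler manifolds
\begin{enumerate}
\item with trivial canonical bundle if and only if it satisfies~\eqref{eq:LW}, \eqref{eq:Och} and
$h^{p,0}=h^{n-p,0}$ for all $p$, and $h^{n/2,0}$ is even in case $n\equiv 2\pmod 4$, and
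\item with vanishing real first Chern class if and only if it satisfies~\eqref{eq:LW}, and
$\sum_q(-1)^qh^{0,q}=0$ in case $n$ is odd.
\end{enumerate}
\end{thm}

In Section~\ref{s:Chern} we add the Chern numbers. These are recorded by the class in the unitary bordism
ring $\Om_*$, which we grade by complex dimension. Let $\Su_n\subset\Om_n$ be the image of $SU$-bordism.
By the Hirzebruch--Riemann--Roch theorem, $\chi_p=\sum_q(-1)^qh^{p,q}$ equals a combination $\Td_p$ of Chern
numbers. Thus each Calabi--Yau $n$-fold defines an element of the group $\Lambda_n$ of pairs $(H,\beta)$,
where $H$ is a formal Hodge diamond satisfying~\eqref{eq:shape}, $\beta\in\Su_n$, and
$\chi_p(H)=\Td_p(\beta)$ for all $p$.

\begin{thm}\label{t:Chern}
Let $n\geq 3$. If $n$ is not divisible by $4$, or if $n=4$ or $8$, then $\Lambda_n$ is spanned by
Calabi--Yau $n$-folds. For any $n=4k$, the quotient of $\Lambda_n$ by their span is an elementary abelian
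$2$-group whose rank is less than the number of partitions of $k$.
\end{thm}

So in every dimension the rational linear relations between Hodge and Chern numbers are generated
by~\eqref{eq:sym}, \eqref{eq:shape}, $c_1=0$ and Riemann--Roch. For $n=4k\geq 12$ we do not know whether
the $2$-group is trivial; see Remark~\ref{r:open}.

The closest earlier results are those of Gritsenko~\cite{Gritsenko} and of Limonchenko, L\"u and
Panov~\cite{LLP}. Gritsenko computed the ring of integral weak Jacobi forms of weight zero. This gives
necessary conditions on the $\chi_p$, and we use his generators in Section~\ref{s:ring}. Limonchenko, L\"u
and Panov proved that anticanonical hypersurfaces in products of projective spaces generate the
$SU$-bordism ring multiplicatively after inverting $2$, and asked which bordism classes contain
Calabi--Yau manifolds. For $n$ not divisible by $4$, Theorem~\ref{t:Chern} answers the additive version of
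their question modulo torsion, without using products and without inverting $2$; see
Corollary~\ref{c:SU}. Neither of these two results concerns the realization of individual Hodge numbers.

To prove Theorem~\ref{t:main} we move up one dimension, to Fano manifolds, where products are available. In
Section~\ref{s:Fano} we compute the ring formed by their Hodge and Chern numbers. Passing to anticanonical
divisors in Section~\ref{s:anti}, we obtain all admissible diamonds of even Euler characteristic. The
remaining ones are supplied by zero loci of rank two bundles on Grassmannians, which we discuss in
Section~\ref{s:odd}.

\section{The Hodge ring and the Libgober--Wood ring}\label{s:ring}

\subsection{The Hodge ring}

We identify a formal Hodge diamond of dimension $n$ with the polynomial
$H=\big(\sum h^{p,q}x^py^q\big)z^n$, and write $H(X)$ for the polynomial of a compact K\"ahler manifold $X$.
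These polynomials form a ring $\Ho_*$, graded by $n$. By~\cite[Theorem~6]{KS}, it is the polynomial ring
$\Z[A,B,C]$ on
$$
A=(1+xy)z \ , \qquad B=(x+y)z \ , \qquad C=xyz^2 \ .
$$
We have $H(\C P^1)=A$ and $H(\C P^2)=A^2-C$, and $E=A+B$ is the polynomial of an elliptic curve.

We need two quotients of this ring; compare~\cite[Theorems~7 and~8]{KS}. First, by putting $x=0$ one sees
that
\begin{equation}\label{eq:modC}
H\equiv\sum_q h^{0,q}A^{n-q}B^q \pmod C \ .
\end{equation}
Thus the ideal $(C)$ consists of the diamonds with zero boundary. Second, the substitution
$(x,y)\mapsto(-xy,-1)$ fixes $A$ and $C$ and annihilates $E$. It defines a retraction of rings
$$
\chi\colon\Ho_*\longrightarrow\Z[A,C] \ , \qquad \chi(H)=\sum_p(-1)^p\chi_p(H)(xy)^pz^n \ .
$$
In particular, $\Z[A,C]$ consists of the diamonds with $h^{p,q}=0$ for $p\neq q$.

The Euler characteristic $e=\sum(-1)^p\chi_p$, the signature $\sigma=\sum\chi_p$ and the arithmetic genus
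$\chi_0$ are multiplicative and factor through $\chi$. Let $\ell(H)$ be one half of the left-hand side
of~\eqref{eq:LW}, so that $\ell(H(X))=c_1c_{n-1}(X)$. This also factors through $\chi$. The quantities $n$
and $2p-n$ are additive in products, and $\sum(-1)^p(2p-n)\chi_p=0$ by~\eqref{eq:sym}. Therefore
\begin{equation}\label{eq:Leibniz}
\ell(fg)=\ell(f)e(g)+e(f)\ell(g) \ .
\end{equation}
From $e(A)=\ell(A)=2$, $e(C)=1$ and $\ell(C)=-1$ we obtain
\begin{equation}\label{eq:ell}
\ell(A^iC^j)=2^i(i-j) \ .
\end{equation}

\subsection{The Libgober--Wood ring}

Let $\RR_n$ be the group of all $f\in\Z[A,C]$ of degree $n$ such that $\ell(f)=0$ and, if $n$ is odd,
$\chi_0(f)=0$. By~\eqref{eq:Leibniz} the sum $\RR_*$ of these groups is a ring. The Todd polynomials of odd
degree are divisible by $c_1$, so $\RR_*$ contains $\chi(H(X))$ whenever $c_1(X)=0$ in real cohomology. It
also contains the following elements, indexed by their degrees:
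$$
\begin{array}{l|rrr}
 & e & \sigma & \chi_0\\ \hline
g_2=A^2+8C & 12 & -8 & 1\\
g_3=AC & 2 & 0 & 0\\
g_4=(A^2+2C)C & 6 & 2 & 0\\
g_8=(A^2-C)C^3 & 3 & -1 & 0
\end{array}
$$
Up to a change of variables, these are the $q^0$-terms of the Jacobi forms $\phi_{0,1}$, $\phi_{0,3/2}$,
$\phi_{0,2}$ and $\phi_{0,4}$ of~\cite{Gritsenko}. With $D=A^2-4C$ we have
$$
g_2=D+12C \ , \quad g_4=C(D+6C) \ , \quad g_3^2=C^2(D+4C) \ , \quad g_8=C^3(D+3C) \ ,
$$
and multiplying out gives two relations, which are also in~\cite{Gritsenko}:
\begin{align}
4g_8&=g_2g_3^2-g_4^2 \ ,\label{eq:rel1}\\
g_2^2g_8&=9g_2g_3^2g_4-8g_4^3-27g_3^4 \ .\label{eq:rel2}
\end{align}
The next result can be extracted from~\cite[Lemma~1.4 and Theorem~1.9]{Gritsenko}. We include a direct proof.

\begin{prop}\label{p:R}
The ring $\RR_*$ is generated by $g_2$, $g_3$, $g_4$ and $g_8$. For $m\geq 0$ we have
$\RR_{2m+3}=g_3\RR_{2m}$, and $e(\RR_{2m})$ is generated by $12/\gcd(m,12)$.
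\end{prop}

\begin{proof}
An element $f\in\RR_*$ of odd degree is divisible by $A$ because of its degree, and by $C$ because
$\chi_0(f)=0$. So $\RR_1=0$, and otherwise $f=g_3f'$ with $0=\ell(f)=2\ell(f')$. This reduces everything to
even degrees, where we work in $\Z[C,D]$. Let $\RR'_*$ be the subring generated by the $g_i$.

We first show that $\RR'_*$ contains $D^2\Z[C,D]$. The identities
\begin{alignat*}{2}
D^2&=g_2^2-24g_4 \ , & \qquad CD^2&=g_2g_4-18g_3^2 \ ,\\
C^2D^2&=g_4^2-12g_8 \ , & C^3D^2&=3g_3^2g_4-2g_2g_8
\end{alignat*}
show that $C^kD^2\in\RR'_*$ for $k\leq 3$. Since $C^4=g_3^2C-g_8$, induction gives the same for all $k$.
The claim follows because $\Z[C,D]=\Z[C,g_2]$.

Now let $f\in\RR_{2m}$ with $m\geq 1$, and write $f\equiv uC^m+vC^{m-1}D$ modulo $D^2$. As $e(D)=0$ and
$\ell(D)=12$, we find
\begin{equation}\label{eq:uv}
e(f)=u \ , \qquad \ell(f)=12v-mu \ .
\end{equation}
Thus $e(f)$ is divisible by $12/\gcd(m,12)$, and if $e(f)=0$, then $D^2$ divides $f$. It only remains to
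see that $e(\RR'_{2m})$ contains $12/\gcd(m,12)$. There is a monomial of degree $2m$ that is a power of
$g_8$ times one of $1$, $g_2$, $g_4$, $g_3^2$. Its Euler characteristic is $4/\gcd(m,4)$ times a power of
$3$. There is another one that is a power of $g_3^2$ times one of $1$, $g_2$, $g_4$. Its Euler
characteristic is $3/\gcd(m,3)$ times a power of $2$. The greatest common divisor of these two numbers
divides $12/\gcd(m,12)$, as required.
\end{proof}

Let $\J\subset\RR_*$ be the ideal generated by $2$, $g_3$ and $g_4$. It will turn out that all its elements
come from anticanonical divisors. The following two lemmas allow us to recognize them.

\begin{lem}\label{l:sign}
Let $n\equiv 2\pmod 4$ and $f\in\RR_n$. Then $8$ divides $\sigma(f)$. If $f\in\J$, or if
$n\equiv 6\pmod 8$, then $16$ divides $\sigma(f)$. If $n\equiv 2\pmod 8$, then
$\sigma(f)\equiv 2e(f)\pmod{16}$.
\end{lem}

\begin{proof}
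Consider a monomial $g_2^ag_3^bg_4^cg_8^d$ of degree $n$. Its signature vanishes if $b>0$. If $b=0$, then
$a$ is odd and the signature is $\pm 2^{3a+c}$. Hence the signature is divisible by $16$, except for the
monomial $g_2g_8^d$, which has signature $\pm 8$ and degree $8d+2$. This proves the first two assertions.

The $2$-adic valuation of the Euler characteristic of our monomial is $2a+b+c$. If $n\equiv 2\pmod 8$,
then $2a+3b+4c\equiv 2\pmod 8$, and the only solution with $2a+b+c\leq 2$ is $(a,b,c)=(1,0,0)$. So $2e$ is
also divisible by $16$, except on $g_2g_8^d$, where it is $8$ modulo $16$.
\end{proof}

\begin{lem}\label{l:J}
Let $n\geq 3$, and let $f\in\RR_n$ satisfy~\eqref{eq:Och}. If $\chi_0(f)$ and $e(f)$ are even, then
$f\in\J$. The assumption on $e(f)$ is automatic unless $8$ divides $n$.
\end{lem}

\begin{proof}
By~\eqref{eq:rel2} we have $g_2^2g_8\in\J$. Hence, by Proposition~\ref{p:R}, the degree $n$ part of
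$\RR_*/\J$ is spanned over $\Z/2$ by those of the monomials $g_2^i$, $g_8^j$ and $g_2g_8^j$, $j\geq 1$,
that have degree $n$. Write $f$ modulo $\J$ as a sum of distinct such monomials. Both $\chi_0$ and $e$ are
even on $\J$. Since $\chi_0(f)$ is even, $g_2^i$ does not occur. Since $e(f)$ is even, $g_8^j$ does not
occur. Finally, $g_2g_8^j$ is excluded by~\eqref{eq:Och} and Lemma~\ref{l:sign}. The last statement holds
because the powers of $g_8$ are the only monomials of odd Euler characteristic.
\end{proof}

\section{The Chern--Hodge ring of Fano manifolds}\label{s:Fano}

We use the following results of Milnor and Novikov, for which we refer to~\cite{Stong,CLP}. An element of
$\Om_*$ is determined by its Chern numbers. As a ring, $\Om_*$ is generated by the projective spaces and
the Milnor hypersurfaces, which are the smooth divisors of bidegree $(1,1)$ in $\C P^i\times\C P^j$,
$1\leq i\leq j$. Consequently, there is a ring homomorphism
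$$
T\colon\Om_*\longrightarrow\Z[A,C] \ , \qquad T(\alpha)=\sum_p(-1)^p\Td_p(\alpha)(xy)^pz^n \ ,
$$
with $T([X])=\chi(H(X))$ for every compact K\"ahler manifold $X$. We write $\chi_p(\alpha)$ and $e(\alpha)$
for the values of $\chi_p$ and $e$ on $T(\alpha)$. By linearity, $e(\alpha)=c_n(\alpha)$ and
$\ell(T(\alpha))=c_1c_{n-1}(\alpha)$.

From now on, the term \emph{Fano manifold} is reserved for a connected projective manifold whose
anticanonical bundle is very ample. Let $\Fa_n\subset\Ho_n\oplus\Om_n$ be the group generated by the pairs
$(H(Y),[Y])$, where $Y$ is a Fano manifold of dimension $n$. Products of Fano manifolds are Fano, so that
$\Fa_*$ is a graded ring. The following is the Fano analogue of~\cite[Proposition~2]{KS}.

\begin{thm}\label{t:Fano}
A pair $(H,\alpha)\in\Ho_n\oplus\Om_n$ lies in $\Fa_n$ if and only if $h^{p,0}=0$ for all $p>0$ and
$\chi(H)=T(\alpha)$.
\end{thm}

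\begin{proof}
The conditions are necessary by Kodaira vanishing and Riemann--Roch.

A Milnor hypersurface is Fano, with anticanonical bundle $\OO(i,j)$. It is a projective bundle over
$\C P^i$, so its Hodge polynomial lies in $\Z[A,C]$ and is fixed by $\chi$. The same holds for projective
spaces. Since these manifolds generate $\Om_*$, we conclude that
\begin{equation}\label{eq:graph}
(T(\alpha),\alpha)\in\Fa_* \qquad\textrm{for all}\quad\alpha\in\Om_* \ .
\end{equation}

Next we determine the image of $\Fa_*$ in $\Ho_*$. It contains $A$ and $C$. For $j\geq 1$, let $Z_j$ be a
smooth hypersurface of degree $j+2$ in a hyperplane of $\C P^{j+2}$, and let $Y_j$ be the blowup of
$\C P^{j+2}$ along $Z_j$. If $h$ is the hyperplane class and $N$ the exceptional divisor, then
$$
-K_{Y_j}=h+\big((j+2)h-N\big) \ .
$$
The ideal sheaf of $Z_j$ is generated by forms of degree $j+2$. These forms embed $Y_j$ in a product
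$\C P^{j+2}\times\C P^M$ in such a way that $\OO(1,1)$ restricts to $-K_{Y_j}$. Thus $Y_j$ is Fano, and by the
blowup formula the image of $\Fa_*$ contains
$$
H(Y_j)-H(\C P^{j+2})=C\cdot H(Z_j) \ .
$$
Now $Z_j$ has dimension $j$ and $h^{0,j}(Z_j)=1$. By~\eqref{eq:modC}, $H(Z_j)$ is therefore a monic
polynomial of degree $j$ in $B$ over $\Z[A,C]$. Together with $1$, these polynomials form a basis of
$\Ho_*$ as a $\Z[A,C]$-module. So the image of $\Fa_*$ contains the whole ideal $(C)$, as well as the powers
of $A$.

Let $(H,\alpha)$ satisfy the conditions of the theorem. Then $H\in\Z A^n+(C)$, and so
$(H,\alpha')\in\Fa_n$ for some $\alpha'$. As $T(\alpha')=\chi(H)=T(\alpha)$, we have
$(0,\alpha-\alpha')\in\Fa_n$ by~\eqref{eq:graph}. Adding the two pairs finishes the proof.
\end{proof}

\section{Calabi--Yau manifolds of odd Euler characteristic}\label{s:odd}

Zero loci of homogeneous bundles on Grassmannians are a standard source of Calabi--Yau manifolds; see for
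example~\cite{IIM}. We need one such manifold in each dimension divisible by $8$. Denote by $U$ the
tautological subbundle on a Grassmannian of $2$-planes, and let $\OO(1)=\det U^*$.

\begin{prop}\label{p:odd}
Let $n=8j$ with $j\geq 1$, and $k=2j+1$. The zero locus $X_n$ of a general section of $F=U^*\otimes\OO(k)$
on $G=\Gr(2,2k+1)$ is a Calabi--Yau $n$-fold with odd Euler characteristic.
\end{prop}

\begin{proof}
The bundle $F$ is globally generated, so a general section $s$ is transverse to the zero section. Since
$\dim G=4k-2=n+2$ and $\det F=\OO(2k+1)=K_G^{-1}$, the zero locus is smooth of dimension $n$, with trivial
canonical bundle.

With $h=c_1(U^*)$ we have $c_1(F)=(2k+1)h$ and $c_2(F)=c_2(U^*)+k(k+1)h^2$. Thus $c(F)\equiv c(U^*)$ modulo
$2$. A non-zero section of $U^*$ vanishes transversally along $\Gr(2,2k)$, and so
$$
e(X_n)=\int_G\frac{c_2(F)\,c(G)}{c(F)}\equiv\int_G\frac{c_2(U^*)\,c(G)}{c(U^*)}
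=e(\Gr(2,2k))=k(2k-1)\equiv 1\pmod 2 \ .
$$

It remains to show that the pair $(G,X_n)$ is $n$-connected, for then $X_n$ is connected and simply
connected, and $h^{p,0}(X_n)=h^{p,0}(G)=0$ for $0<p<n$. This is the Lefschetz theorem for positive bundles,
and we recall the Morse-theoretic argument of Griffiths~\cite{Griffiths}. Being the product of a quotient
of a trivial bundle and a positive line bundle, $F$ has a Hermitian metric whose curvature $\Theta$ is
positive in the sense of Griffiths. On $G\setminus X_n$ the Levi form of $\varphi=\log|s|^2$ is
$$
v\longmapsto\frac{|\nabla_vs|^2|s|^2-|\langle\nabla_vs,s\rangle|^2}{|s|^4}
-\frac{\langle\Theta(v,\bar v)s,s\rangle}{|s|^2} \ .
$$
It is negative definite on the subspace where $\nabla_vs\in\C s$, which has dimension at least $n+1$. For
small $\varepsilon>0$ the set $\{|s|\leq\varepsilon\}$ is a tubular neighbourhood of $X_n$. Outside it, make
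$\varphi$ into a Morse function by a $C^2$-small perturbation. The Levi form still has at least $n+1$
negative eigenvalues, and so every critical point has index at least $n+1$. Up to homotopy, $G$ is therefore
obtained from $X_n$ by attaching cells of dimension at least $n+1$.
\end{proof}

\section{Anticanonical divisors}\label{s:anti}

Let $\partial\colon\Om_{n+1}\longrightarrow\Om_n$ be the operation of Conner and Floyd~\cite{CF} that sends a
stably complex manifold $M$ to a submanifold dual to $c_1(M)$. The latter is an $SU$-manifold, with Chern
numbers
\begin{equation}\label{eq:partial}
c_\omega(\partial M)=\int_Mc_1(M)\,c_\omega(TM-\det TM) \ .
\end{equation}
If $Y$ is a Fano manifold of dimension $n+1\geq 4$, then $\partial[Y]$ is represented by a smooth divisor
$X\in|-K_Y|$. Fano manifolds are simply connected, so by adjunction and the Lefschetz hyperplane theorem $X$
is a Calabi--Yau $n$-fold, and
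\begin{equation}\label{eq:Lefschetz}
h^{p,q}(X)=h^{p,q}(Y) \qquad\textrm{for}\quad p+q<n \ .
\end{equation}
Since Fano manifolds span $\Om_{n+1}$, it follows that for $n\geq 3$
\begin{equation}\label{eq:Todd}
\chi_0(\partial\alpha)=(1+(-1)^n)\chi_0(\alpha) \qquad\textrm{for all}\quad\alpha\in\Om_{n+1} \ .
\end{equation}

Let $\ZZ_*\subset\Om_*$ be the subring of classes on which all Chern numbers involving $c_1$ vanish. It
contains $\partial\Om_*$, and is annihilated by $\partial$. It also contains
$$
\gamma=9[\C P^1\times\C P^1]-8[\C P^2] \ ,
$$
for which $T(\gamma)=9A^2-8(A^2-C)=g_2$.

\begin{prop}\label{p:image}
We have $T(\ZZ_*)=\RR_*$ and $\J\subset T(\partial\Om_*)$.
\end{prop}

\begin{proof}
Apply~\eqref{eq:partial} to a product $M\times N$ with $[N]\in\ZZ_*$. The terms involving $c_1(N)$ integrate to
zero, and what remains is a Chern number of $\partial M\times N$. Thus $\partial[M\times N]=\partial[M]\cdot[N]$,
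and $\partial\Om_*$ is an ideal in $\ZZ_*$. Hence $I=T(\partial\Om_*)$ is an ideal in the ring $T(\ZZ_*)$. This
ring is contained in $\RR_*$, and it contains $g_2$.

We have $2=T(\partial[\C P^1])\in I$. The anticanonical divisors in $\C P^4$ and $\C P^2\times\C P^2$ have
Euler characteristics $-200$ and $-162$. Since $\RR_3=\Z g_3$, their images are $-100g_3$ and $-81g_3$, and
so $g_3\in I$.

The group $\RR_4$ is spanned by $g_2^2$ and $g_4$. The image of a Calabi--Yau fourfold $X$ is therefore
$2g_2^2+tg_4$, where $e(X)=288+6t$. If $X$ is an anticanonical divisor, then $tg_4\in I$, because
$2g_2^2\in I$. The sextic in $\C P^5$ has $e=2610$ and $t=387$. An intersection of five quadrics in $\C P^9$ is
anticanonical in an intersection of four quadrics, and has $e=960$ and $t=112$. As $387$ and $112$ are
coprime, $g_4\in I$.

Finally, by Proposition~\ref{p:R}, the class $[X_8]\in\ZZ_8$ is mapped to $tg_8$ plus a polynomial in $g_2$,
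$g_3$ and $g_4$, for some integer $t$. This integer is odd because $e(X_8)$ is odd. So $T(\ZZ_*)$ contains an
odd multiple of $g_8$. By~\eqref{eq:rel1} it also contains $4g_8$, and hence $g_8$. Thus $T(\ZZ_*)=\RR_*$, and
$I$ is an ideal of $\RR_*$ containing the generators of $\J$.
\end{proof}

This takes care of the $\chi_p$. The next result says that, once they are realized, the individual Hodge
numbers can be prescribed freely.

\begin{prop}\label{p:lift}
Let $n\geq 3$, let $H\in\Ho_n$ satisfy~\eqref{eq:shape}, and let $\beta\in\partial\Om_{n+1}$ be such that
$T(\beta)=\chi(H)$. Then $(H,\beta)$ is a $\Z$-linear combination of pairs $(H(X),[X])$, where the $X$ are
smooth anticanonical divisors in Fano manifolds.
\end{prop}

\begin{proof}
Let $h^{p,q}$ be the coefficients of $H$, and write $\beta=\partial\alpha$. We may assume that
$\chi_0(\alpha)=h^{0,0}$. Indeed, for even $n$ this follows from~\eqref{eq:Todd}, since
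$\chi_0(\beta)=\chi_0(H)=2h^{0,0}$. For odd $n$ it is achieved by adding to $\alpha$ a multiple of
$\gamma^{(n+1)/2}$, which lies in the kernel of $\partial$ and has $\chi_0=1$.

Let $H''\in\Ho_{n+1}$ be the formal diamond whose coefficients are $h^{p,q}$ for $p+q<n$, are zero for
$n\leq p+q\leq n+2$, and are given by duality for $p+q>n+2$. Put $d_p=\chi_p(\alpha)-\chi_p(H'')$. Then
$d_{n+1-p}=(-1)^{n+1}d_p$, so that
$$
H'=H''+\sum_{p=0}^{n+1}(-1)^{n+1-p}d_p\,x^py^{n+1-p}z^{n+1}
$$
has the symmetries~\eqref{eq:sym}. By construction $\chi(H')=T(\alpha)$. Moreover,~\eqref{eq:shape} gives
$\chi_0(H'')=h^{0,0}$, so $d_0=0$, and all coefficients of $H'$ of type $(p,0)$ with $p>0$ vanish. By
Theorem~\ref{t:Fano} we can write
$$
(H',\alpha)=\sum_ia_i\,(H(Y_i),[Y_i])
$$
with integers $a_i$ and Fano manifolds $Y_i$.

Choose smooth divisors $V_i\in|-K_{Y_i}|$. Then $\sum a_i[V_i]=\partial\alpha=\beta$. By~\eqref{eq:Lefschetz}
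the diamonds $\sum a_iH(V_i)$ and $H$ agree for $p+q<n$, and by duality they agree for $p+q>n$. Both are
mapped to $T(\beta)$ by $\chi$. Each $\chi_p$ involves exactly one entry with $p+q=n$, with coefficient
$\pm1$, and so the two diamonds are equal.
\end{proof}

\section{The Hodge lattice}\label{s:main}

We now have everything needed to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We explained in the introduction why the conditions are necessary. Suppose that $H\in\Ho_n$ satisfies them.
By~\eqref{eq:shape} the number $\chi_0(H)=(1+(-1)^n)h^{0,0}$ is even, and it is zero for odd $n$. Together
with~\eqref{eq:LW} this shows that $\chi(H)\in\RR_n$. If $e(H)$ is odd, then $8$ divides $n$ by
Lemma~\ref{l:J}, and we subtract from $H$ the diamond of the manifold $X_n$ of Proposition~\ref{p:odd}. So we
may assume that $e(H)$ is even. Then $\chi(H)\in\J$ by Lemma~\ref{l:J}, and Proposition~\ref{p:image}
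provides a class $\beta\in\partial\Om_{n+1}$ with $T(\beta)=\chi(H)$. Proposition~\ref{p:lift} now shows that
$H\in\CY_n$.
\end{proof}

\begin{rem}
The three statements following Theorem~\ref{t:main} are obtained as follows. The interior diamonds form the
group $C\Ho_{n-2}$ of rank $[n^2/4]$, on which $\ell$ is non-zero for $n\geq 4$, because
$\ell(A^{n-2}C)=2^{n-2}(n-3)$. By Lemma~\ref{l:sign}, the linear relations imply~\eqref{eq:Och} unless
$n=8j+2$. In that case they imply that $8$ divides $\sigma$, and the interior diamond $g_2g_8^j$ has
$\sigma=\pm 8$. Finally, the mirror involution preserves~\eqref{eq:sym} and~\eqref{eq:shape}, and multiplies
each $\chi_p$ by $(-1)^n$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:euler}]
We have to compute $e(\CY_n)$, which is contained in $e(\RR_n)$. By Theorem~\ref{t:main}, every element of
$\RR_n$ that is divisible by $C$ and satisfies~\eqref{eq:Och} lies in $\CY_n$. For $n=2m+3$ this applies to
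all of $\RR_n=g_3\RR_{2m}$, and by Proposition~\ref{p:R} we obtain $24/\gcd(m,12)=48/\gcd(n-3,24)$.

For $n=2m\geq 4$, consider
$$
f=\frac{12C^m+mC^{m-1}D}{\gcd(m,12)} \ .
$$
By~\eqref{eq:uv} this lies in $\RR_n$, and $e(f)=24/\gcd(n,24)$ generates $e(\RR_n)$. If
$n\not\equiv 2\pmod 8$, then $f\in\CY_n$ by Lemma~\ref{l:sign}. If $n\equiv 2\pmod 8$, then by the same lemma
the congruence~\eqref{eq:Och} is equivalent to $e\equiv 0\pmod 8$, which is the form it takes
in~\cite[Proposition~2.4]{Gritsenko}. In this case $e(f)\equiv 4\pmod 8$, and so $e(\CY_n)$ is generated by
$e(2f)$.
\end{proof}

\section{The Hodge ring of Ricci-flat K\"ahler manifolds}\label{s:Ricci}

Theorem~\ref{t:main} controls the interior of the diamond. To deal with manifolds of smaller holonomy, we
only have to add a calculation in the ring $\Ho_*/(C)=\Z[A,B]$, which by~\eqref{eq:modC} records the boundary.

\begin{proof}[Proof of Theorem~\ref{t:Ricci}]
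Note first that if $H\in(C)$ satisfies~\eqref{eq:LW} and~\eqref{eq:Och}, then it is a $\Z$-linear combination
of diamonds of Calabi--Yau manifolds. For $n\geq 3$ this is Theorem~\ref{t:main}, and for $n\leq 2$ such an
$H$ is zero because $\ell(C)\neq 0$.

(1) If $X$ is connected with trivial canonical bundle, then by Serre duality the cup product
$H^q(\OO_X)\times H^{n-q}(\OO_X)\to H^n(\OO_X)$ is a perfect pairing. It is skew-symmetric if $q=n/2$ is odd.
This, with the theorems of Libgober--Wood and Ochanine, shows that the conditions are necessary.

Put $P=AB$. The symmetric polynomials in $A$ and $B$ have the basis $E^iP^j$. In even degree, the middle
coefficient of $E^iP^j$ is $\binom{i}{i/2}$, which is even for $i>0$. The boundaries allowed in (1) are
therefore spanned by the $E^iP^j$ with $i>0$, the $P^{2j}$ and the $2P^{2j+1}$. They form the ring generated by
$E$, $2P$, $EP$ and $P^2$. An elliptic curve, a K3 surface, a Calabi--Yau threefold and the Hilbert scheme of
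two points on a K3 surface have the boundaries
$$
E \ , \qquad E^2-2P \ , \qquad E^3-3EP \ , \qquad (E^2-2P)^2-P^2 \ ,
$$
and these generate the same ring. Given $H$ as in (1), we can thus subtract a polynomial in these four
manifolds to arrive in $(C)$. The difference still satisfies~\eqref{eq:LW} and~\eqref{eq:Och}, and the first
paragraph applies.

(2) The conditions say that $\chi(H)\in\RR_n$, and we know that this is necessary. Write $\Z[A,B]=\Z[A,E]$. As
$\chi_0(A)=1$ and $\chi_0(E)=0$, the boundaries allowed in (2) are spanned by all monomials in $A$ and $E$
other than the odd powers of $A$. They form the ring generated by $E$, $A^2$ and $AE$, which are the boundaries
of an elliptic curve, an Enriques surface and a bielliptic surface. So we may assume that $H\in(C)$, and that
$n\geq 3$.

If $H$ satisfies~\eqref{eq:Och}, we are done. Otherwise Lemma~\ref{l:sign} shows that $n=8j+2$ with $j\geq 1$,
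and that $H-g_2g_8^j$ satisfies~\eqref{eq:Och}. It remains to observe that $g_2$ is the Hodge polynomial of an
Enriques surface, and that $g_8^j\in\CY_{8j}$ by Theorem~\ref{t:main}.
\end{proof}

\section{Hodge and Chern numbers}\label{s:Chern}

In order to include all Chern numbers we need the results of Conner and Floyd~\cite{CF} on $SU$-bordism, in
the form summarized in the introduction of~\cite{CLP}. Let $\W_n\subset\Om_n$ be the group of classes on which
all Chern numbers involving $c_1^2$ vanish. Then $(\W_*,\partial)$ is a chain complex, and its homology is a
polynomial algebra over $\Z/2$ with one generator in each of the complex dimensions $2,8,12,16,\ldots$. The
group $\Su_n$ is the group of boundaries if $n\equiv 2\pmod 4$, and the group of cycles otherwise. It follows
that
\begin{equation}\label{eq:CF}
\Su_n/\partial\W_{n+1}\cong
\begin{cases}
0 & \textrm{if $4$ does not divide $n$,}\\
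(\Z/2)^{p(k)} & \textrm{if $n=4k$,}
\end{cases}
\end{equation}
where $p(k)$ is the number of partitions of $k$.

\begin{proof}[Proof of Theorem~\ref{t:Chern}]
Let $\pi\colon\Lambda_n\longrightarrow\Su_n/\partial\W_{n+1}$ be induced by the second projection. By
Proposition~\ref{p:lift}, the kernel of $\pi$ is contained in the span of the Calabi--Yau $n$-folds. If $4$
does not divide $n$, then~\eqref{eq:CF} finishes the proof.

Let $n=4k$. By~\eqref{eq:Todd}, the parity of $\chi_0$ is a well-defined linear form on
$\Su_n/\partial\W_{n+1}$. It is non-zero, because the $k$th power of the Hilbert scheme of two points on a K3
surface has $\chi_0=3^k$. On the other hand, it vanishes on the image of $\pi$ by~\eqref{eq:shape}. So this
image has rank at most $p(k)-1$. This proves the general statement for $n=4k$, and settles the case $n=4$.

For $n=8$ the image of $\pi$ has order at most two, and it suffices to show that $[X_8]\notin\partial\W_9$. If
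$\alpha\in\W_9$, then~\eqref{eq:partial} gives
$$
e(\partial\alpha)=c_1c_8(\alpha)=\ell(T(\alpha)) \ .
$$
This is even by~\eqref{eq:ell}, since $T(\alpha)$ has odd degree, whereas $e(X_8)$ is odd.
\end{proof}

If $\beta\in\ZZ_n$, then $2\beta=\partial([\C P^1]\cdot\beta)\in\Su_n$. Over the rationals, membership in
$\Su_n$ therefore only means that the Chern numbers involving $c_1$ vanish. This gives the description of the
rational relations stated after Theorem~\ref{t:Chern}. Forgetting the Hodge numbers, we obtain the following.

\begin{cor}\label{c:SU}
If $n\geq 3$ is not divisible by $4$, then every $SU$-manifold of real dimension $2n$ has the same Chern
numbers as a $\Z$-linear combination of Calabi--Yau $n$-folds.
\end{cor}

\begin{proof}
Let $\beta\in\Su_n$. By~\eqref{eq:CF} and~\eqref{eq:Todd} we have $\chi_0(\beta)=(1+(-1)^n)r$ for some integer
$r$. Then $T(\beta)-(1+(-1)^n)rA^n$ is divisible by $C$. Adding $r(A^n+B^n)$ to it, we obtain a diamond $H$
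that satisfies~\eqref{eq:shape} and $\chi(H)=T(\beta)$. Now apply Theorem~\ref{t:Chern} to $(H,\beta)$.
\end{proof}

\begin{rem}\label{r:open}
For $n=4k\geq 12$, Theorem~\ref{t:Chern} leaves room for at most $p(k)-1$ further independent parity
conditions on the characteristic numbers of Calabi--Yau $n$-folds. We have not been able to decide whether
any such condition exists. By Theorem~\ref{t:main}, there is none that involves only the Hodge numbers.
\end{rem}

\end{document}
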